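\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\fordim}{\dim_{\mathbf{F}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A One-Point Proof of the Salem Criterion]{A One-Point Proof of the Criterion for a Submanifold to be Salem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jacob Denson's characterization of the smooth submanifolds of Euclidean space that are Salem sets. It includes his bound $m-1/3$ for the Fourier dimension of every other $m$-dimensional submanifold, and his formula for the largest codimension of a Salem submanifold. The original argument covers the manifold by tubes. Ours selects one point by the pigeonhole principle, and there integrates the measure against an explicit product of functions of one variable. We also show that the bound $m-1/3$ is attained in codimension two for every $m$.
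\end{abstract}

\maketitle

\section{Introduction}

For $S\subset\RR^d$, consider the exponents $s\in[0,d]$ such that some non-zero, finite, positive Borel measure $\mu$ carried by $S$ obeys
\begin{equation}\label{eq:decay}
  |\widehat{\mu}(\zeta)|\lesssim (1+|\zeta|)^{-s/2}\quad\text{for all $\zeta\in\RR^d$}.
\end{equation}
Their supremum is the \emph{Fourier dimension} $\fordim(S)$. It cannot exceed the Hausdorff dimension, and when the two agree $S$ is called a \emph{Salem set}. Jacob Denson \cite{Denson} recently determined which smooth submanifolds are Salem sets, and the purpose of this paper is to give a simpler proof of his theorem.

Let $M$ be an embedded submanifold of dimension $m\geq1$. If $\nu$ is normal to $M$ at $z_0$, the \emph{height function} $z\mapsto\nu\cdot(z-z_0)$ on $M$ is critical at $z_0$, and so has a well-defined Hessian there. Call $z_0$ a \emph{non-degenerate point} if this Hessian has rank $m$ for every normal vector $\nu\neq0$.

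\begin{theorem}[{\cite[Theorem 1.1]{Denson}}]\label{thm:criterion}
A smooth $m$-dimensional submanifold $M\subset\RR^d$ is a Salem set exactly when it has a non-degenerate point. If it has none, then $\fordim(M)\leq m-1/3$.
\end{theorem}

\begin{remark}\label{rem:sharp}
The value $m-1/3$ is attained by the graph in $\RR^{m+2}$ of the map $x\mapsto(\sum x_j^2,\sum x_j^3)$; see Proposition \ref{prop:example}. The example proposed in \cite[Remark 1.2]{Denson}, the graph of $|x|^2+t^3$, does not serve this purpose: its points with $t\neq0$ are non-degenerate, so it is a Salem set.
\end{remark}

Whether non-degenerate points can occur in a given codimension is a classical question about symmetric matrices. Write a positive integer $n$ as an odd multiple of $2^{4a+b}$ with $0\leq b\leq3$, and let $\rho(n)=8a+2^b$ be its \emph{Radon--Hurwitz number}. Put $\rho(m/2)=0$ for odd $m$.

\begin{theorem}[{\cite[Theorem 1.4]{Denson}}]\label{thm:codim}
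Let $m,k\geq1$. For $k\leq\rho(m/2)+1$, some smooth $m$-dimensional submanifold of $\RR^{m+k}$ is a Salem set. For $k>\rho(m/2)+1$, all of them have Fourier dimension at most $m-1/3$.
\end{theorem}

The substance of these theorems is the upper bound, which has to hold for arbitrarily singular measures. Denson first estimates the mass of a slab on which a height function is almost constant. He then localizes the measure, covers its support by balls of radius $R^{-1/3}$, and cuts each ball into almost parallel tubes of width $R^{-1/2}$. This requires a choice of normal and tangent directions for each tube, Taylor estimates that are uniform as the tangent plane moves, and control of the overlap of the tubes.

We work instead at a single point. By pigeonholing, there is a point where balls of arbitrarily small radius $r$ have mass $\gtrsim r^m$. If that point is degenerate, then in suitable coordinates centered there, the polynomial
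\[
  P(z)=z_d-\kappa_1z_1^2-\dots-\kappa_{m-1}z_{m-1}^2
\]
is $O(|z|^3)$ on $M$. When $R$ is a small multiple of $r^{-3}$, the function $e^{2\pi iRP}$ is therefore close to $1$ on $M\cap B(0,r)$, and detects the mass of the whole ball at once. Since its variables separate, one-dimensional estimates give
\[
  r^m\lesssim\mu(B(0,r))\lesssim R^{-s/2}(Rr^2)^{(m-1)/2}\approx r^{(3s-m+1)/2},
\]
and so $s\leq m-1/3$. There are no tubes, and no constant needs to be uniform over $M$. Sections \ref{sec:ball} and \ref{sec:upper} contain the complete argument. It uses only Taylor's theorem, Fourier inversion, Plancherel's theorem and the Cauchy--Schwarz inequality.

Several ingredients have earlier sources. From \cite{Denson} we keep the scale $r\approx R^{-1/3}$, and the device of taking the real part of a modulated bump function. The modulation there is linear, and it is the quadratic term in $P$ that removes the need for a covering. Themis Mitsis \cite{Mitsis} observed that Fourier decay limits the mass of balls, and Donggeun Ryou and Ville Suomala \cite[Lemma 4.1]{RyouSuomala} bounded the Fourier dimension of a measure on a curved plane arc by its local dimension at any point. Our Lemma \ref{lem:ball} is a statement of that type. Its estimate for a quadratic exponential is a familiar use of an inequality of Fritz Carlson \cite{Carlson}; see \cite{Kahane}. The lower bounds use only standard methods.

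In related work, Junjie Zhu \cite{Zhu} computed the Fourier dimension of hypersurfaces of constant rank, and Jonathan Fraser \cite{Fraser} obtained upper bounds in higher codimension from Knapp-type examples. Shantanu Deodhar \cite{Deodhar} uses singular normal Hessians, with higher order terms treated as errors, to study $L^p$ integrability of Fourier transforms.

Throughout, $e(t)=e^{2\pi it}$ and $\widehat{\mu}(\zeta)=\int e(-\zeta\cdot z)\,d\mu(z)$. We assume $d=m+k$ with $k\geq1$, since Theorem \ref{thm:criterion} is trivial for open subsets of $\RR^d$.

\section{Smoothness Used in the Proofs}

The bound $m-1/3$ is proved for all $C^{2,1}$ submanifolds. For $C^{2,\alpha}$ submanifolds with $0<\alpha\leq1$ we obtain $m-\alpha/(2+\alpha)$, the same bound as \cite[Proposition 5.1]{Denson}. The lower bounds are stated for smooth manifolds, as in the theorems above. Their proofs use $m+3$ derivatives, and we make no attempt to reduce this number.

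\section{Lower Bounds From Smooth Densities}\label{sec:lower}

Suppose a piece of $M$ is the graph of a smooth map $\phi$ from an open subset of $\RR^m$ to $\RR^k$. The normal vectors at $(x,\phi(x))$ are $(-D\phi(x)^t\eta,\eta)$ for $\eta\in\RR^k$, and the corresponding height functions have Hessians
\[
  H(\eta,x)=\sum\nolimits_{i=1}^k\eta_i\operatorname{Hess}(\phi_i)(x).
\]
If $a\geq0$ is smooth and compactly supported in the domain of $\phi$, then lifting $a(x)\,dx$ to the graph gives a measure $\mu$ on $M$ with
\[
  \widehat{\mu}(-\zeta)=I(\zeta):=\int a(x)\,e(\xi\cdot x+\eta\cdot\phi(x))\,dx,\qquad\zeta=(\xi,\eta).
\]

We use the principle of non-stationary phase \cite[Theorem 7.7.1]{Hormander} in the following form. If $b$ is smooth and supported in a fixed ball, and $\Phi$ is real and smooth near the support of $b$, with $|\nabla\Phi|\geq c>0$ on that support, then
\begin{equation}\label{eq:parts}
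  \Big|\int b(x)\,e(\lambda\Phi(x))\,dx\Big|\lesssim(1+\lambda)^{-m-1}\quad\text{for $\lambda\geq0$}.
\end{equation}
The constant depends only on $c$, the ball, and bounds on that support for $b$, $\nabla\Phi$ and their first $m+1$ derivatives. In particular, taking $\lambda=|\xi|$ shows that for a large enough constant $K$,
\begin{equation}\label{eq:tangential}
  |I(\zeta)|\lesssim(1+|\zeta|)^{-m-1}\quad\text{when $|\xi|\geq K|\eta|$}.
\end{equation}
For the remaining frequencies $|\zeta|\approx|\eta|$, so only decay in $\eta$ has to be proved.

\begin{prop}\label{prop:lower}
A smooth $m$-dimensional submanifold with a non-degenerate point carries a non-zero measure satisfying \eqref{eq:decay} with $s=m$. Hence it is a Salem set.
\end{prop}

\begin{proof}
This is the usual differencing argument. Write $M$ as a graph near the point, so that $H(\eta,0)$ is invertible for all $\eta\neq0$. By compactness and homogeneity, $|H(\eta,0)h|\geq2c|\eta||h|$ for some $c>0$ and all $\eta,h$. Choose a ball $U$ about $0$, with closure in the domain of $\phi$, on which $\|H(\eta,x)-H(\eta,0)\|\leq c|\eta|$. Take a non-zero $a\geq0$ in $C_c^\infty(U)$. For non-zero $\eta$ and $h$, and for $x,x+h\in U$, we have
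\[
  \Phi(x):=\frac{\eta\cdot(\phi(x+h)-\phi(x))}{|\eta||h|},\qquad
  \nabla\Phi(x)=\int_0^1\frac{H(\eta,x+th)h}{|\eta||h|}\,dt.
\]
Thus $|\nabla\Phi|\geq c$, and $\nabla\Phi$ and its derivatives are bounded independently of $\eta$ and $h$. Expanding the square and applying \eqref{eq:parts},
\begin{align*}
  |I(\zeta)|^2&\leq\int\Big|\int a(x+h)a(x)\,e\big(|\eta||h|\Phi(x)\big)\,dx\Big|\,dh\\
  &\lesssim\int_{\RR^m}(1+|\eta||h|)^{-m-1}\,dh\lesssim|\eta|^{-m}.
\end{align*}
Together with \eqref{eq:tangential} and the boundedness of $I$, this gives \eqref{eq:decay} with $s=m$, which is the Hausdorff dimension of $M$.
\end{proof}

The Radon--Hurwitz numbers enter through the following theorem of Frank Adams, Peter Lax and Ralph Phillips, which rests on Adams' solution of the vector field problem for spheres. As in \cite{Denson}, it serves only to pass from Theorem \ref{thm:criterion} to Theorem \ref{thm:codim}.

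\begin{theorem}[\cite{ALP}]\label{thm:ALP}
There are real symmetric $m\times m$ matrices $A_1,\dots,A_k$ with $\sum\eta_iA_i$ invertible for every non-zero $\eta\in\RR^k$ if and only if $k\leq\rho(m/2)+1$.
\end{theorem}

We end the section with the example from Remark \ref{rem:sharp}, which is not needed for the two main theorems.

\begin{prop}\label{prop:example}
The graph of $\phi(x)=(\sum x_j^2,\sum x_j^3)$ over $\RR^m$ has no non-degenerate point, and has Fourier dimension at least $m-1/3$.
\end{prop}

\begin{proof}
Put $\ell(t)=2\eta_1+6\eta_2t$. Then $H(\eta,x)$ is diagonal with entries $\ell(x_j)$, and so is singular for $\eta=(-3x_1,1)$.

Take $a(x)=\prod a_j(x_j)$, where $a_j$ is a bump function on $J_j=[j-\frac14,j+\frac14]$. Then
\[
  I(\zeta)=\prod\nolimits_{j=1}^m\int a_j(t)\,e(\xi_jt+\eta_1t^2+\eta_2t^3)\,dt.
\]
By van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}, the $j$th factor is $O(\lambda^{-1/n})$ if the $n$th derivative of its phase has modulus at least $\lambda$ on $J_j$, where $n\in\{2,3\}$. These derivatives are $\ell(t)$ and $6\eta_2$. If $t$ and $t'$ lie in different intervals, then $|t-t'|\geq1/2$, and so $|\eta|\lesssim|\ell(t)|+|\ell(t')|$. Hence, for a small constant $c>0$, we have $|\ell|\geq c|\eta|$ on all the intervals with at most one exception. If there is an exception, then $|\ell(t)|<c|\eta|$ for some $|t|\leq m+1$, which forces $|\eta_2|\gtrsim|\eta|$. In either case $|I(\zeta)|\lesssim|\eta|^{-(m-1)/2-1/3}$ for $|\eta|\geq1$. With \eqref{eq:tangential}, this gives \eqref{eq:decay} for $s=m-1/3$.
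\end{proof}

\section{A Bound on the Measure of a Ball}\label{sec:ball}

The next lemma contains all the Fourier analysis needed for the upper bound. It applies to any set that is close to a quadric at the origin. For smooth manifolds we will take $N=3$ and $q=m-1$.

\begin{lemma}\label{lem:ball}
Let $\mu$ be a finite positive measure that is carried by $S\subset\RR^d$ and satisfies \eqref{eq:decay}. Let $0\leq q<d$, $N>2$ and $\kappa_1,\dots,\kappa_q\in\RR$, and suppose that
\[
  P(z):=z_d-\kappa_1z_1^2-\dots-\kappa_qz_q^2=O(|z|^N)\quad\text{as $z\to0$ in $S$}.
\]
Then $\mu(B(0,r))\lesssim r^{q+N(s-q)/2}$ for all sufficiently small $r>0$.
\end{lemma}

\begin{proof}
Implicit constants may depend on anything except $r$. Fix a non-negative $\chi\in C_c^\infty(\RR)$ equal to $1$ on $[-1,1]$. Put $R=cr^{-N}$, and define
\[
  F(z)=e(RP(z))\prod\nolimits_{j=1}^d\chi(z_j/r).
\]
If the constant $c>0$ is small enough, then for all small $r$ we have $|RP|\leq1/6$ on $S\cap\operatorname{supp}F$, and so $\operatorname{Re}e(RP)\geq1/2$ there. We also take $r$ small enough that $L:=Rr^2\geq1$.

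The function $F$ is a product $f_1(z_1)\cdots f_d(z_d)$. By Fourier inversion and the bound $|\widehat{\mu}(\zeta)|\lesssim(1+|\zeta_d|)^{-s/2}$,
\begin{equation}\label{eq:product}
\begin{split}
  \mu(B(0,r))&\leq2\operatorname{Re}\int F\,d\mu
  =2\operatorname{Re}\int\widehat{F}(\zeta)\,\widehat{\mu}(-\zeta)\,d\zeta\\
  &\lesssim\Big(\prod\nolimits_{j<d}\|\widehat{f_j}\|_1\Big)\int|\widehat{f_d}(\tau)|\,(1+|\tau|)^{-s/2}\,d\tau.
\end{split}
\end{equation}
We estimate the factors in turn, noting that $\|\widehat{f}\|_1$ is unchanged when $f(t)$ is replaced by $f(rt)$.

\smallskip
\emph{The factors with $q<j<d$.} Here $f_j(rt)=\chi(t)$, so $\|\widehat{f_j}\|_1=\|\widehat{\chi}\|_1\lesssim1$.

\smallskip
\emph{The factors with $j\leq q$.} The function $g(t)=f_j(rt)=\chi(t)e(-\kappa_jLt^2)$ satisfies $\|g\|_2\lesssim1$ and $\|g'\|_2\lesssim L$. By Cauchy--Schwarz and Plancherel,
\[
  \|\widehat{f_j}\|_1^2=\|\widehat{g}\|_1^2
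  \leq\int\frac{d\tau}{L^2+\tau^2}\int(L^2+\tau^2)|\widehat{g}(\tau)|^2\,d\tau
  \lesssim L^{-1}\cdot L^2=L.
\]

\smallskip
\emph{The last factor.} Since $f_d(t)=\chi(t/r)e(Rt)$, the final integral in \eqref{eq:product} equals
\[
  \int|\widehat{\chi}(u)|\,(1+|R+u/r|)^{-s/2}\,du.
\]
The range $|u|\leq Rr/2$ contributes $O(R^{-s/2})$, because $|R+u/r|\geq R/2$ there. So does the range $|u|>Rr/2$, because $Rr\geq R^{1/2}$ and $\widehat{\chi}$ decays rapidly.

\smallskip
Altogether, $\mu(B(0,r))\lesssim L^{q/2}R^{-s/2}=r^qR^{-(s-q)/2}\approx r^{q+N(s-q)/2}$.
\end{proof}

\section{Everywhere Degenerate Manifolds Are Not Salem}\label{sec:upper}

It remains to apply Lemma \ref{lem:ball} at a point where the measure is not too thin.

\begin{prop}\label{prop:upper}
Let $M\subset\RR^d$ be an $m$-dimensional $C^{2,\alpha}$ submanifold, where $0<\alpha\leq1$, and let $q\in\{0,\dots,m\}$. Suppose that at every point of $M$, some non-zero normal vector has a height function whose Hessian has rank at most $q$. Then
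\[
  \fordim(M)\leq q+\frac{2(m-q)}{2+\alpha}.
\]
\end{prop}

\begin{proof}
Let $\mu$ be a non-zero finite positive measure that is carried by $M$ and satisfies \eqref{eq:decay}. The manifold is a countable union of Lipschitz images of the cube $Q_0=[0,1]^m$, so $\mu(\psi(Q_0))>0$ for some Lipschitz map $\psi:Q_0\to M$. Given $Q_n$, divide it into $2^m$ equal closed cubes, and let $Q_{n+1}$ be one whose image has the largest measure. Then $\mu(\psi(Q_n))\geq2^{-mn}\mu(\psi(Q_0))$. The compact sets $\psi(Q_n)$ are nested and have diameter $O(2^{-n})$, so their common point $z_0\in M$ satisfies
\begin{equation}\label{eq:heavy}
  \mu(B(z_0,r))\gtrsim r^m\quad\text{along a sequence $r\to0$}.
\end{equation}

Rigid motions preserve \eqref{eq:decay}. We may therefore assume that $z_0=0$, that the first $m$ coordinate axes span $T_0M$, and that the normal vector given by the hypothesis points along the last axis. After a further rotation of $T_0M$, the Hessian of the height function $z_d$ is diagonal, with entries $2\kappa_1,\dots,2\kappa_q,0,\dots,0$. Near the origin $M$ is a $C^{2,\alpha}$ graph over $T_0M$, so Taylor's theorem gives
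\[
  z_d=\kappa_1z_1^2+\dots+\kappa_qz_q^2+O(|z|^{2+\alpha})\quad\text{as $z\to0$ in $M$}.
\]
Thus Lemma \ref{lem:ball} applies with $N=2+\alpha$. Comparing its conclusion with \eqref{eq:heavy} gives $q+N(s-q)/2\leq m$, that is, $s\leq q+2(m-q)/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $M$ has a non-degenerate point, it is a Salem set by Proposition \ref{prop:lower}. Otherwise Proposition \ref{prop:upper} applies with $q=m-1$ and $\alpha=1$. It gives $\fordim(M)\leq m-1/3$, so $M$ is not a Salem set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
If $k\leq\rho(m/2)+1$, take $A_1,\dots,A_k$ from Theorem \ref{thm:ALP}. The graph of $x\mapsto\frac12(x^tA_1x,\dots,x^tA_kx)$ has $H(\eta,x)=\sum\eta_iA_i$, so its points are non-degenerate and it is a Salem set. If $k>\rho(m/2)+1$, write $M$ near any given point as the graph of a map $\phi$. Theorem \ref{thm:ALP}, applied to the Hessians of $\phi_1,\dots,\phi_k$, shows that the point is degenerate. Theorem \ref{thm:criterion} then gives $\fordim(M)\leq m-1/3$.
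\end{proof}

\begin{remark}
The same two steps recover the bound $2/n$ of \cite{Denson} for the Fourier dimension of an embedded $C^n$ curve $\gamma$ in $\RR^n$, where $n\geq3$. At the point given by \eqref{eq:heavy}, choose the last axis orthogonal to $\gamma',\dots,\gamma^{(n-1)}$. Lemma \ref{lem:ball} applies with $q=0$ and $N=n$, and yields $ns/2\leq1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALP}
J.~F. Adams, P.~D. Lax, and R.~S. Phillips, \emph{On matrices whose real linear combinations are nonsingular}, Proc. Amer. Math. Soc. \textbf{16} (1965), 318--322; correction, \textbf{17} (1966), 945--947.

\bibitem{Carlson}
F.~Carlson, \emph{Une in\'egalit\'e}, Ark. Mat. Astr. Fys. \textbf{25B} (1934), no.~1, 1--5.

\bibitem{Denson}
J.~Denson, \emph{The maximum codimension of a Salem submanifold}, arXiv:2606.25157 (2026).

\bibitem{Deodhar}
S.~Deodhar, \emph{$L^p$ integrability and spectral complexity of manifolds with higher codimension}, arXiv:2611.15970 (2026).

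\bibitem{Fraser}
J.~M. Fraser, \emph{Quantitative flatness and obstructions in Fourier analysis}, arXiv:2606.13170 (2026).

\bibitem{Hormander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{Kahane}
J.-P. Kahane, \emph{S\'eries de Fourier absolument convergentes}, Springer, 1970.

\bibitem{Mitsis}
T.~Mitsis, \emph{A Stein--Tomas restriction theorem for general measures}, Publ. Math. Debrecen \textbf{60} (2002), 89--99.

\bibitem{RyouSuomala}
D.~Ryou and V.~Suomala, \emph{Fourier dimension of Mandelbrot cascades on planar curves}, arXiv:2603.25615 (2026).

\bibitem{Stein}
E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Zhu}
J.~Zhu, \emph{Fourier dimension of constant rank hypersurfaces}, arXiv:2410.09711 (2024).

\end{thebibliography}

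\end{document}
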